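\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Two weight inequalities for gradients]{Two weight inequalities for gradients of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p\le q<\infty$, and let $u$ be the Poisson integral of $f\sigma$. We characterize the pairs of measures for which
$\|\nabla u\|_{L^q(\mu)}\lesssim\|f\|_{L^p(\sigma)}$, a problem studied by Wheeden and Wilson. Except when $p=q<2$, the inequality holds if and only if it holds for indicators of cubes and one dual testing condition, with a positive kernel, is satisfied. When $p=q<2$, bounded functions take the place of the indicators. Corresponding results hold for the oscillation and the area integral of solutions of elliptic equations with measurable coefficients on NTA domains.
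\end{abstract}

\maketitle

\section{Introduction and Main Results}

Weights in this paper are arbitrary locally finite positive Borel measures. Let $\sigma$ be a weight on $\R^n$, and $\mu$ a weight on $\R^{n+1}_+$. For bounded and compactly supported $f$, put
\[
u_f(x,t)=c_n\int_{\R^n}\frac{t\,f(y)}{(t^2+|x-y|^2)^{(n+1)/2}}\,d\sigma(y).
\]
Our subject is the best constant $\mathscr N$ in
\begin{equation}\label{e:main}
\|\nabla u_f\|_{L^q(\mu)}\le\mathscr N\|f\|_{L^p(\sigma)} .
\end{equation}
The choice $d\sigma=v^{1-p'}dx$ corresponds to boundary data in $L^p(v)$. Write $\wh Q=Q\times(0,\ell(Q)]$, and let $\mathscr T$ and $\mathscr P$ be the best constants such that, for all cubes with $\sigma(Q)>0$,
\begin{gather}
\label{e:T}
\int_{\wh Q}|\nabla u_{\one_Q}|^q\,d\mu\le\mathscr T^q\sigma(Q)^{q/p},\\
\label{e:P}
\int_Q\Bigl(\int_{\wh Q}\frac{d\mu(x,t)}{(t+|x-y|)^{n+1}}\Bigr)^{p'}d\sigma(y)
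\le\mathscr P^{p'}\mu(\wh Q)^{p'/q'}<\infty .
\end{gather}
Let $\mathscr T_\infty$ be the best constant in \eqref{e:T} when $\one_Q$ is replaced by an arbitrary $f$ with $|f|\le\one_Q$.

\begin{theorem}\label{t:half}
Let $1<p\le q<\infty$. For all weights $\sigma$ and $\mu$ the following hold.
\begin{enumerate}
\item If $q\ge2$ or $p<q$, then $\mathscr N\simeq\mathscr T+\mathscr P$.
\item In every case, $\mathscr N\simeq\mathscr T_\infty+\mathscr P$.
\item The best constant in \eqref{e:main} with $L^{q,\infty}(\mu)$ in place of $L^q(\mu)$ is comparable to $\mathscr P$.
\end{enumerate}
\end{theorem}

The range in (1) is sharp: the statement fails whenever $p=q<2$.

The proof uses only H\"older continuity of the kernel, and so it applies to rough domains and equations. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded NTA domain, for instance a Lipschitz domain. Let $L=-\operatorname{div}A\nabla$, with $A$ real, symmetric, bounded, measurable and uniformly elliptic. Fix $X_0\in\Omega$. Let $\omega$ be elliptic measure at $X_0$, let $G$ be the Green function, and put
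\[
g=\min\{G(\cdot,X_0),1\},\qquad K(X,y)=\frac{d\omega^X}{d\omega}(y),\qquad
u_f=\int_{\partial\Omega}K(\cdot,y)f(y)\,d\sigma(y).
\]
Write $\delta(X)=\dist(X,\partial\Omega)$, make a Borel choice of a nearest boundary point $x_X$, and set
\[
U_\lambda(x,r)=\{Y\in\Omega:\ |Y-x|\le\lambda r,\ \delta(Y)\ge r/\lambda\}.
\]
For a cube $Q\subset\R^d$, let $\wh Q=\{X:x_X\in Q,\ \delta(X)\le\ell(Q)\}$. We measure the gradient of a solution near $X$ by one of
\begin{equation}\label{e:gauge}
Nu(X)=\osc_{U_\lambda(x_X,\delta(X))}u,
\qquad
Nu(X)=\delta(X)\sup_{B(X,\delta(X)/2)}|\nabla u| .
\end{equation}
In the first, $\lambda\ge\lambda_0(\Omega,L)$ is fixed. The second is used only when $L=-\Delta$.

\begin{theorem}\label{t:nta}
Let $1<p\le q<\infty$, and let $\sigma$ and $\mu$ be weights on $\partial\Omega$ and $\Omega$. The three conclusions of Theorem~\ref{t:half} hold for the inequality $\|Nu_f\|_{L^q(\mu)}\le\mathscr N\|f\|_{L^p(\sigma)}$, with \eqref{e:T} and \eqref{e:P} replaced by
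\begin{gather*}
\int_{\wh Q}(Nu_{\one_Q})^q\,d\mu\le\mathscr T^q\sigma(Q)^{q/p},\\
\int_Q\Bigl(\int_{\wh Q}K(X,y)g(X)^{q-1}d\mu(X)\Bigr)^{p'}d\sigma(y)
\le\mathscr P^{p'}\Bigl(\int_{\wh Q}g^q\,d\mu\Bigr)^{p'/q'}<\infty .
\end{gather*}
\end{theorem}

For the Laplacian these conditions therefore suffice for the inequality with $\delta|\nabla u|$ in place of $Nu$. By the mean value inequality, they are also necessary for it if $\mu$ has a density that is comparable to a constant on each Whitney ball. On a rough domain we do not claim this necessity for arbitrary $\mu$, since we have no pointwise lower bound for $|\nabla K(\cdot,y)|$. We do not treat $q<p$.

For Lebesgue measure $\sigma$, the inequality \eqref{e:main} was characterized by Luecking \cite{Lu}. For $u_f$ in place of $\nabla u_f$ the kernel is positive, and the two weight problem was solved by Sawyer \cite{S2}. The weighted problem for the gradient was taken up by Wheeden and Wilson \cite{WW}, who gave sufficient conditions; see the survey \cite{W}. Sweezy and Wilson \cite{SW} proved sufficient conditions on Lipschitz domains. Lacey and Li \cite{LL} characterized the case $p=q=2$, $d\mu=t\,dt\,dw(x)$, which is the two weight inequality for the $g$ function. We know of no earlier characterization for general pairs $(\sigma,\mu)$.

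The two weight problem for the Riesz transforms was recently solved by Li, Shen, Volberg and Wick \cite{LSVW} in $L^2$, and by Li, Sawyer, Shen and Wick \cite{LSSW} in $L^p$, the latter with tests on sequences of cubes. Those proofs expand the kernel to high order, which cannot be done for the kernel in Theorem~\ref{t:nta}.

What we use instead is that one component of the kernel is positive away from the diagonal. This forces the operator with the \emph{absolute value} of the kernel to be of weak type, although that operator can fail to be of strong type. Lacey and Li used the same positivity to derive the pivotal condition of Nazarov, Treil and Volberg \cite{NTV} from testing, and Lemma~\ref{l:pivotal} is an adaptation of their argument. Cancellation then matters only where the nearby part of $\sigma$ outweighs all the rest, and there $\sigma$ behaves much like a doubling measure.

We begin with a model theorem, which contains Theorem~\ref{t:half}, and then derive the necessary conditions. Sufficiency takes up the following two sections. The last section proves Theorem~\ref{t:nta} and a two weight theorem for the area integral.

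\section{Kernels, Grids}

Balls are closed, and cubes are half-open with sides parallel to the axes. Let $S\subset\R^d$ be closed, and let $0<\alpha\le1\le\kappa$. Let $\theta:S\times(0,\infty)\to(0,\infty)$ be a Borel function with
\begin{equation}\label{e:theta}
\begin{aligned}
\theta(x',r')&\simeq\theta(x,r)&&\text{if }|x-x'|\le r\le r'\le2r,\\
\theta(x,R)&\lesssim(r/R)^\alpha\theta(x,r)&&\text{if }r\le R .
\end{aligned}
\end{equation}
For a cube $Q$ meeting $S$, put $\theta(Q)=\theta(x,\ell(Q))$ for some $x\in Q\cap S$.

Let $\sigma$ be a weight on $S$. Let $(Z,\mu)$ be a $\sigma$-finite measure space, with a measurable map $z\mapsto(x_z,r_z)\in S\times(0,\infty)$. Set
\begin{gather*}
D_z(y)=r_z+|x_z-y|,\qquad k(z,y)=\theta(x_z,D_z(y)),\\
B_z=B(x_z,\kappa r_z),\qquad \wh Q=\{z:x_z\in Q,\ r_z\le\ell(Q)\}.
\end{gather*}
For each $z$, let $K_z$ map $S$ into a real Banach space, which may depend on $z$, and let $e_z$ be a functional of norm at most one on that space. We assume that
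\begin{align}
\label{e:K1}\|K_z(y)\|&\simeq k(z,y),\\
\label{e:K2}\|K_z(y)-K_z(y')\|&\lesssim\Bigl(\frac{|y-y'|}{D_z(y)}\Bigr)^\alpha k(z,y)
&&\text{if }|y-y'|\le\tfrac12D_z(y),\\
\label{e:K3}e_z(K_z(y))&\gtrsim k(z,y)&&\text{if }y\notin B_z .
\end{align}
Define
\begin{gather*}
Tf(z)=\Bigl\|\int K_zf\,d\sigma\Bigr\|,\qquad
Pf(z)=\int k(z,y)f(y)\,d\sigma(y),\\
P^*\one_E(y)=\int_Ek(z,y)\,d\mu(z),
\end{gather*}
and assume that $Tf$ is measurable. Let $\mathscr N$ and $\mathscr W$ be the norms of $T$ from $L^p(\sigma)$ to $L^q(\mu)$ and to $L^{q,\infty}(\mu)$, on bounded functions of compact support. With suprema over cubes of positive $\sigma$-measure, set
\begin{gather*}
\mathscr T=\sup_Q\frac{\|T\one_Q\|_{L^q(\wh Q)}}{\sigma(Q)^{1/p}},\qquad
\mathscr T_\infty=\sup_Q\sup_{|f|\le\one_Q}\frac{\|Tf\|_{L^q(\wh Q)}}{\sigma(Q)^{1/p}},\\
\mathscr P=\sup_Q\frac{\|\one_QP^*\one_{\wh Q}\|_{L^{p'}(\sigma)}}{\mu(\wh Q)^{1/q'}},\qquad
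\mathscr A=\sup_Q\theta(Q)\sigma(Q)^{1/p'}\mu(\wh Q)^{1/q}.
\end{gather*}
Here $0/0=0$, and $\mathscr P=\infty$ if $\mu(\wh Q)=\infty$ for one of these cubes. Conditions of the form $\mathscr T_\infty<\infty$ were used for maximal singular integrals in \cite{LSU}.

\begin{theorem}\label{t:model}
For $1<p\le q<\infty$ we have $\mathscr W\simeq\mathscr P$ and $\mathscr N\simeq\mathscr T_\infty+\mathscr P$. If $q\ge2$ or $p<q$, then $\mathscr T_\infty\lesssim\mathscr T+\mathscr P$.
\end{theorem}

Implied constants depend only on $p,q,d,\alpha,\kappa$ and the constants in \eqref{e:theta}--\eqref{e:K3}.

\begin{proof}[Proof of Theorem~\ref{t:half}]
Take $S=\R^n$, $z=(x_z,r_z)=(x,t)$ and $\theta(x,r)=r^{-n-1}$. With $v=(x-y,t)$, the gradient of the Poisson kernel is
\[
K_z(y)=c_n|v|^{-n-1}\bigl(\mathbf e_{n+1}-(n+1)tv/|v|^2\bigr).
\]
The vector in parentheses has squared length $1+(n^2-1)t^2/|v|^2$. Its last coordinate is at least $1/2$ when $|x-y|\ge2nt$. This gives \eqref{e:K1} and \eqref{e:K3}, and \eqref{e:K2} is clear. So Theorem~\ref{t:model} applies.
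\end{proof}

To see that the range in (1) is sharp, take $p=q<2$, $d\sigma=dx$ and $d\mu=t^{p-1}dx\,dt$. On $\wh Q$ we have $|\nabla u_{\one_Q}|\lesssim(t+\dist(x,\partial Q))^{-1}$, which gives \eqref{e:T}. The inner integral in \eqref{e:P} is $O(\ell(Q)^{p-1})$, which gives \eqref{e:P}. But \eqref{e:main} is now the embedding $L^p\subset\dot B^0_{p,p}$, which is false for $p<2$.

\smallskip
We record three consequences of the kernel bounds. First, $Tf\lesssim P|f|$. Second, applying $e_z$ gives
\begin{equation}\label{e:pos}
Pf(z)\lesssim Tf(z)+P(f\one_{B_z})(z),\qquad f\ge0 .
\end{equation}
Third, by \eqref{e:K1} and \eqref{e:K2} there is $C_0\ge1$ such that for every cube $J$,
\begin{equation}\label{e:nondeg}
T\one_J(z)\gtrsim k(z,y)\sigma(J)\qquad\text{if }y\in J\cap S\text{ and }D_z(y)\ge C_0\ell(J).
\end{equation}

We use the shifted dyadic grids
\[
\D^t=\{2^{-j}([0,1)^d+m+(-1)^jt):j\in\mathbb Z,\ m\in\mathbb Z^d\},\qquad t\in\{0,\tfrac13,\tfrac23\}^d,
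\]
and their union $\D$. Suppose that $\ell_1,\ell_2$ are powers of two, and that two sets have $\ell^\infty$-diameters less than $\ell_1/3$ and $\ell_2/3$. Then the sets lie in cubes of sides $\ell_1$ and $\ell_2$ from \emph{one} grid (compare \cite{HLP}). Indeed, in each coordinate each set excludes at most one of the three shifts. In particular, a ball of radius $s$ lies in a cube of $\D$ with side in $(6s,12s]$. We call such a cube a \emph{hull} of the ball. From this and \eqref{e:theta},
\begin{equation}\label{e:dyadic}
\sum_{R\in\D:\ x,y\in R,\ \ell(R)\ge s}\theta(R)\simeq\theta(x,s+|x-y|),
\qquad
Pf\simeq\sum_{R\in\D}\theta(R)\one_{\wh R}\int_Rf\,d\sigma
\end{equation}
for $f\ge0$. We write $\av fR$ for the $\sigma$-average of $f$ over $R$.

Let $\rho:\R^d\to[0,\infty)$ be $1$-Lipschitz. Let $\mathcal I(\rho)$ consist of the maximal $I\in\D^0$ with $100\diam I\le\inf_I\rho$. These cubes partition $\{\rho>0\}$, and $\rho\le202\diam I$ on $I$. Choose $W(I)\in\D$ of side $16\ell(I)$ containing $3I$. Then $W(I)\subset B(x,\rho(x)/6)$ for $x\in I$. Hence $\rho\simeq\ell(I)$ on $W(I)$, and
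\begin{equation}\label{e:overlap}
\sum_{I\in\mathcal I(\rho)}\one_{W(I)}\lesssim\one_{\{\rho>0\}} .
\end{equation}
Fix $\Lambda=300\kappa\sqrt d$. If $x_z\in I$ and $\Lambda r_z\le\rho(x_z)$, then $B_z\subset W(I)$, and so $z\in\wh{W(I)}$.

\section{Necessary Conditions}

Clearly $\mathscr T\le\mathscr T_\infty\le\mathscr N$ and $\mathscr W\le\mathscr N$. We show next that the positive testing condition is necessary even for the weak type inequality.

\begin{lemma}\label{l:nec}
We have $\mathscr A\lesssim\mathscr P\lesssim\mathscr W$.
\end{lemma}

\begin{proof}
The first inequality holds because $k(z,y)\gtrsim\theta(Q)$ for $z\in\wh Q$ and $y\in Q\cap S$.

For the second, we start by proving $\mathscr A\lesssim\mathscr W$. We may restrict $\sigma$ to a bounded set, and $\mu$ to a set of finite measure on which $r_z$ is bounded below. Then $\mathscr A<\infty$. Let $a(Q)$ be the quantity in the definition of $\mathscr A$. Divide $Q$ into cubes $J$ of side $\varepsilon\ell(Q)$, and put $J^*=3C_0J$. By \eqref{e:nondeg}, $T\one_J\gtrsim\theta(Q)\sigma(J)$ on $\wh Q\setminus\wh{J^*}$. Thus
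\[
\theta(Q)\sigma(J)^{1/p'}\mu(\wh Q\setminus\wh{J^*})^{1/q}\lesssim\mathscr W .
\]
Call $J$ heavy if $\sigma(J)\ge\varepsilon^d\sigma(Q)/2$. The heavy cubes carry at least half of $\sigma(Q)$. If $\mu(\wh Q\setminus\wh{J^*})\ge\mu(\wh Q)/2$ for some heavy $J$, then $a(Q)\le C_\varepsilon\mathscr W$.

Otherwise $\wh{J^*}$ carries more than half of the mass of $\wh Q$ for every heavy $J$, so any two such $J^*$ meet. Fix one, and let $Q'=3J^*$. This cube contains all the heavy cubes. Hence $\sigma(Q')\ge\sigma(Q)/2$ and $\mu(\wh{Q'})\ge\mu(\wh Q)/2$, while $\theta(Q)\lesssim\varepsilon^\alpha\theta(Q')$. For small $\varepsilon$ we get $a(Q)\le\mathscr A/2$. Taking the supremum over $Q$ proves $\mathscr A\lesssim\mathscr W$.

By \eqref{e:pos}, for $f\ge0$ we have $Pf\lesssim Tf+Hf$, where
\[
Hf(z)=\sup\Bigl\{\theta(R)\int_Rf\,d\sigma:\ R\in\D,\ z\in\wh R\Bigr\}.
\]
If $\theta(R)\int_Rf\,d\sigma>\lambda$, then $\lambda^q\mu(\wh R)\le\mathscr A^q\|f\one_R\|_p^q$. Summing over maximal cubes in each grid, and using $p\le q$, we see that $H$ has weak type norm $O(\mathscr A)$. So $P$ has weak type norm $O(\mathscr W)$, and $\mathscr P\lesssim\mathscr W$ by duality.
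\end{proof}

The converse is a version of Sawyer's weak type theorem \cite{S1}. It gives $\mathscr W\lesssim\mathscr P$.

\begin{lemma}\label{l:weak}
We have $\|Pf\|_{L^{q,\infty}(\mu)}\lesssim\mathscr P\|f\|_p$. Consequently, for every $E\subset Z$ of finite measure,
\begin{equation}\label{e:sets}
\|P^*\one_E\|_{L^{p'}(\sigma)}\lesssim\mathscr P\mu(E)^{1/q'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$. It is enough to treat the part of the second sum in \eqref{e:dyadic} that comes from finitely many cubes of one grid. The set $E_\lambda$ where this sum exceeds $\lambda$ is a disjoint union of boxes $\wh Q$, for which the cubes strictly containing $Q$ contribute at most $\lambda$. Therefore
\[
\lambda\mu(\wh Q\cap E_{2\lambda})\lesssim\int_Qf\,P^*\one_{\wh Q}\,d\sigma
\le\mathscr P\|f\one_Q\|_p\,\mu(\wh Q)^{1/q'} .
\]
H\"older's inequality gives $\lambda\mu(E_{2\lambda})\lesssim\mathscr P\|f\|_p\mu(E_\lambda)^{1/q'}$. Multiply by $\lambda^{q-1}$ and take the supremum over $\lambda$, which is finite. This proves the weak type bound, and \eqref{e:sets} follows by duality.
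\end{proof}

The next lemma is our form of the pivotal condition. Its proof follows \cite{LL}.

\begin{lemma}\label{l:pivotal}
Let $F$ be a cube, and let $\rho$ be $1$-Lipschitz with $0\le\rho\le\dist(\cdot,F^c)$. Then
\[
\int_{\{\Lambda r_z\le\rho(x_z)\}}\Bigl(\int_F\theta\bigl(x_z,\rho(x_z)+|x_z-y|\bigr)d\sigma(y)\Bigr)^qd\mu(z)
\lesssim(\mathscr T+\mathscr A)^q\sigma(F)^{q/p}.
\]
\end{lemma}

\begin{proof}
For $z$ in the domain of integration, let $x_z\in I\in\mathcal I(\rho)$ and $W=W(I)$. Then $B_z\subset W\subset F$. By \eqref{e:pos}, the inner integral is at most a constant times
\[
\theta(W)\sigma(W)+P\one_{F\setminus W}(z)\lesssim\theta(W)\sigma(W)+T\one_W(z)+T\one_F(z).
\]
The last term is controlled by testing on $F$. The first two contribute at most $C(\mathscr A+\mathscr T)^q\sum_I\sigma(W(I))^{q/p}$. Now use \eqref{e:overlap} and $p\le q$.
\end{proof}

\section{The Proof of Theorem~\ref{t:model}: The Core}

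Put $\mathscr K=\mathscr T_\infty+\mathscr P$. In this section we prove $\mathscr N\lesssim\mathscr K$. Let $f\ge0$ be bounded and compactly supported, with $\|f\|_p>0$. We may replace $Z$ by a subset of finite measure on which $x_z$, $r_z$ and $1/r_z$ are bounded. This does not increase $\mathscr T_\infty$ or $\mathscr A$, and it preserves the conclusions of Lemmas~\ref{l:weak} and~\ref{l:pivotal}.

\subsection{Stopping radii}
Fix a number $\ell_0$, very large compared with these bounds and with a ball about the origin that contains the support of $f$. Let $\D_0$ consist of the cubes of $\D$ with side at most $\ell_0$. For $j\in\mathbb Z$, let $O_j$ be the union of the cubes $Q\in\D_0$ with $\av fQ>2^j$, and set
\[
\rho_j(x)=\sup\{\dist(x,Q^c):\ Q\in\D_0,\ \av fQ>2^j\},\qquad\sup\emptyset=0 .
\]
The function $\rho_j$ is $1$-Lipschitz, vanishes off $O_j$, and is nonincreasing in $j$. The dyadic maximal theorem gives
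\begin{equation}\label{e:levels}
\sum_j2^{jp}\sigma(O_j)\lesssim\|f\|_p^p .
\end{equation}
Let $j(z)$ be the largest $j$ with $\Lambda r_z\le\rho_j(x_z)$. It exists because $f$ is bounded and $\ell_0$ is large. By maximality,
\begin{equation}\label{e:control}
\int_Qf\,d\sigma\le2^{j(z)+1}\sigma(Q)\qquad\text{if }B(x_z,\Lambda r_z)\subset Q\in\D_0 .
\end{equation}
Put $\rho_z=\rho_{j(z)}(x_z)$. Let $I_z$ be the cube of $\mathcal I(\rho_{j(z)})$ containing $x_z$, and let $W_z=W(I_z)$. Call $z$ \emph{deep} if $\Lambda r_z<\ell(I_z)$. We claim that
\begin{equation}\label{e:split}
Tf(z)\lesssim\Phi(z)+\one_{\{z\text{ deep}\}}T(f\one_{W_z})(z),
\end{equation}
where
\[
\Phi(z)=\one_{\{\rho_z\le\ell_0/100\}}\int\theta(x_z,\rho_z+|x_z-y|)f(y)\,d\sigma(y).
\]
Indeed, $D_z(y)\simeq\rho_z+|x_z-y|$ if $y\notin W_z$, and also for every $y$ if $z$ is not deep. If $\rho_z>\ell_0/100$, then $z$ is deep and $W_z$ contains the support of $f$.

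\subsection{The Global Bound}
We show that $\|\Phi\|_q\lesssim\mathscr K\|f\|_p$. For $R\in\D_0$, let
\[
A_R=\{z:B(x_z,2\rho_z)\subset R\}\subset\wh R .
\]
Taking a hull of $B(x_z,2\rho_z+|x_z-y|)$ for each $y$ in the support of $f$, we get
\[
\Phi\lesssim\sum_{R\in\D_0}\theta(R)\one_{A_R}\int_Rf\,d\sigma .
\]
We fix one grid, and keep only the finitely many $R$ in it with $\int_Rf\,d\sigma>0$ and $\mu(A_R)>0$. Nested cubes have nested sets $A_R$, and disjoint cubes have disjoint ones.

Let $j(R)$ be the largest $j$ such that $R$ lies in some $Q\in\D_0$, from any grid, with $\av fQ>2^j$. Then $\av fR\le2^{j(R)+1}$. Let $F(R)$ be the largest ancestor of $R$ in $\D_0$ with the same value of $j$, and let $\mathcal F$ be the collection of these ancestors. Its members of level $j$ are disjoint subsets of $O_j$. Hence
\begin{equation}\label{e:quasi}
\sum_{F\in\mathcal F}2^{j(F)p}\sigma(F)\lesssim\|f\|_p^p .
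\end{equation}
The pivotal lemma enters through the estimate
\begin{equation}\label{e:VF}
\|\Psi_F\|_q\lesssim\mathscr K\sigma(F)^{1/p},\qquad
\Psi_F=\sum_{R:F(R)=F}\theta(R)\sigma(R)\one_{A_R}.
\end{equation}
To prove it, let $j=j(F)$ and $\rho=\min\{\rho_{j+1},\dist(\cdot,F^c)\}$. Suppose $F(R)=F$ and $z\in A_R$. Then $\rho_j(x_z)\ge2\rho_z$, so $j<j(z)$. It follows that $\rho(x_z)\ge\rho_z\ge\Lambda r_z$. Also $\diam R\ge\rho_{j+1}(x_z)$, for otherwise $R$ would lie in a cube of $\D_0$ with average greater than $2^{j+1}$. By \eqref{e:dyadic},
\[
\Psi_F(z)\lesssim\one_{\{\Lambda r_z\le\rho(x_z)\}}\int_F\theta\bigl(x_z,\rho(x_z)+|x_z-y|\bigr)d\sigma(y).
\]
So \eqref{e:VF} follows from Lemma~\ref{l:pivotal}.

We finish with parallel stopping cubes, as in the proof of the dyadic Sawyer theorem in \cite{H}. Let $\gamma\ge0$ with $\|\gamma\|_{L^{q'}(\mu)}=1$, and let $\gamma_R$ be its $\mu$-average over $A_R$. Construct $\mathcal H$ by starting from the maximal cubes and selecting, inside each selected $H$, the maximal $R$ with $\gamma_R>2\gamma_H$. The maximal theorem for the nested sets $A_R$ gives
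\begin{equation}\label{e:quasi2}
\sum_{H\in\mathcal H}\gamma_H^{q'}\mu(A_H)\lesssim1 .
\end{equation}
Let $H(R)$ be the smallest member of $\mathcal H$ containing $R$. The contribution of our grid to $\int\Phi\gamma\,d\mu$ is at most a constant times
\[
\sum_R2^{j(R)}\gamma_{H(R)}\theta(R)\sigma(R)\mu(A_R).
\]
If $H(R)\subset F(R)$, then $F(H(R))=F(R)$. By \eqref{e:VF}, these terms contribute at most
\begin{multline*}
\sum_F2^{j(F)}\int\Psi_F\sup_{H:F(H)=F}\gamma_H\one_{A_H}\,d\mu\\
\lesssim\mathscr K\sum_F2^{j(F)}\sigma(F)^{1/p}\Bigl(\sum_{H:F(H)=F}\gamma_H^{q'}\mu(A_H)\Bigr)^{1/q'} .
\end{multline*}
If $F(R)\subset H(R)$, then $H(F(R))=H(R)$. Moreover $\sum_{R\subset H}\theta(R)\mu(A_R)\one_R\lesssim P^*\one_{A_H}$. By \eqref{e:sets}, these terms contribute at most a constant times
\begin{multline*}
\sum_H\gamma_H\int P^*\one_{A_H}\sup_{F:H(F)=H}2^{j(F)}\one_F\,d\sigma\\
\lesssim\mathscr K\sum_H\gamma_H\mu(A_H)^{1/q'}\Bigl(\sum_{F:H(F)=H}2^{j(F)p}\sigma(F)\Bigr)^{1/p} .
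\end{multline*}
Both sums are $O(\mathscr K\|f\|_p)$, by H\"older's inequality, $p\le q$, \eqref{e:quasi} and \eqref{e:quasi2}.

\subsection{The Local Term}
Fix $j$ and $I\in\mathcal I(\rho_j)$. Put $W=W(I)\in\D_0$ and $\lambda=2^{j+1}$. Let $Z_I$ be the set of deep $z$ with $j(z)=j$ and $I_z=I$. We prove that
\begin{equation}\label{e:local}
\|T(f\one_W)\|_{L^q(Z_I)}\lesssim\mathscr K\lambda\,\sigma(W)^{1/p}.
\end{equation}
By \eqref{e:overlap}, \eqref{e:levels} and $p\le q$, this controls the second term in \eqref{e:split}, and completes the proof that $\mathscr N\lesssim\mathscr K$.

For a ball $B$ of radius $s$ that meets $I$, choose a hull. Let $[B]$ be this hull if it lies in $W$, and let $[B]=W$ otherwise. In the second case $\ell(W)\lesssim s$, because $3I\subset W$. So in both cases
\[
B\cap W\subset[B]\subset W,\qquad\ell([B])\lesssim s .
\]
For $z\in Z_I$ we have $B(x_z,\Lambda r_z)\subset W$. Thus \eqref{e:control} gives
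\begin{equation}\label{e:hull}
\int_{[B]}f\,d\sigma\le\lambda\sigma([B])\qquad\text{if }B\supset B(x_z,\Lambda r_z)\text{ for some }z\in Z_I .
\end{equation}
Applying this to the balls $B(x_z,2^m\Lambda r_z)$, $m\ge0$, we find that $P(f\one_W)\lesssim\lambda P\one_W$ on $Z_I$. Let
\[
Y=\{z\in Z_I:\ P\one_W(z)\le C_1P\one_{B_z}(z)\}.
\]
If $C_1$ is large, \eqref{e:pos} shows that $P\one_W\lesssim T\one_W$ on $Z_I\setminus Y$. There $T(f\one_W)\lesssim\lambda T\one_W$, and testing on $W$ suffices. It remains to consider $Y$, which we assume nonempty.

\subsection{A Calder\'on--Zygmund decomposition}
The decomposition below is modelled on that of Tolsa \cite{T}. The function $\tau(y)=\inf_{z\in Y}D_z(y)$ is $1$-Lipschitz and bounded away from zero. Let $J_i$ list the finitely many sets $J\cap W$, $J\in\mathcal I(\tau)$, for which $m_i=\int_{J_i}f\,d\sigma$ is positive. Choose $y_i\in J_i\cap S$. For fixed $i$ and $l\ge0$, put
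\[
s_l=2\Lambda\beta^l\tau(y_i),\qquad V_i^l=[B(y_i,s_l)],\qquad
Y_l=\{z\in Y:\kappa D_z(y_i)\le s_l\}.
\]
By the definition of $\tau$, the ball $B(y_i,s_0)$ contains $B(x_z,\Lambda r_z)$ for some $z\in Y$. So these cubes are defined, and they satisfy \eqref{e:hull}. Fix the constant $\beta\ge2$ so large that $\diam V_i^l\le s_{l+1}/(2\kappa)$. Then
\[
J_i\subset V_i^0\subset V_i^1\subset\cdots,
\]
and the sequence is eventually equal to $W$. If $z\in Y_l$, then $B_z\subset V_i^l$, and in particular $z\in\wh{V_i^l}$.

Let $M>1$ be a constant to be chosen. Let $\nu=\nu(i)$ be the least index with $\sigma(V_i^{\nu+1})\le M\sigma(V_i^\nu)$, and write $V_i=V_i^\nu$ and $V_i^*=V_i^{\nu+1}$. The index $\nu$ is no larger than the first $l$ with $V_i^l=W$, so $s_{\nu+1}\lesssim\ell(W)$. Therefore
\begin{equation}\label{e:nondoubling}
\ell(V_i^l)\simeq s_l,\qquad\sigma(V_i^l)\le M^{l-\nu}\sigma(V_i^*),\qquad0\le l\le\nu+1 .
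\end{equation}

We now spread the mass $m_i$ over $V_i$. Treat the grids separately, and in each of them take the $V_i$ in order of increasing size. Let $E_i$ be the subset of $V_i$ where the functions already constructed for this grid have sum at most $2\lambda$, and put
\[
\varphi_i=m_i\one_{E_i}/\sigma(E_i).
\]
The earlier cubes that meet $V_i$ lie in $V_i$, so the corresponding functions have total integral at most $\int_{V_i}f\,d\sigma\le\lambda\sigma(V_i)$. Hence $\sigma(E_i)\ge\sigma(V_i)/2$, and $\varphi_i\le2m_i/\sigma(V_i)\le2\lambda$. For each grid the functions thus have sum at most $4\lambda\one_W$. It follows that
\[
\Bigl\|T\Bigl(\sum_i\varphi_i\Bigr)\Bigr\|_{L^q(\wh W)}\lesssim\mathscr T_\infty\lambda\,\sigma(W)^{1/p}.
\]
What remains of $f\one_W$ is the sum of the functions $a_i=f\one_{J_i}-\varphi_i$. We claim that
\begin{align}
\label{e:atom1}\|Ta_i\|_{L^q(Y_{\nu+1})}&\lesssim\mathscr Km_i\,\sigma(V_i^*)^{-1/p'},\\
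\label{e:atom2}\|Ta_i\|_{L^q(Y_l\setminus Y_{l-1})}&\lesssim\mathscr K\beta^{-\alpha(l-\nu)}m_i\,\sigma(V_i^l)^{-1/p'},\qquad l\ge\nu+2 .
\end{align}
In \eqref{e:atom2} we have $D_z(y_i)\simeq s_l$ and $D_z(y_i)\ge2\diam V_i$. As $a_i$ has integral zero, \eqref{e:K2} gives $Ta_i(z)\lesssim\beta^{-\alpha(l-\nu)}\theta(V_i^l)m_i$. Now apply the definition of $\mathscr A$.

In \eqref{e:atom1}, the function $\varphi_i$ is handled by testing on $V_i^*$, since $\varphi_i\le2Mm_i/\sigma(V_i^*)$. For the other part, note that $D_z(y)\simeq D_z(y_i)\ge\tau(y_i)$ for $y\in J_i$ and $z\in Y$. So
\begin{equation}\label{e:middle}
\|T(f\one_{J_i})\|_{L^q(Y_{\nu+1})}\lesssim m_i\sum_{l=0}^{\nu+1}\theta(V_i^l)\mu(Y_l)^{1/q}.
\end{equation}
Here we use the definition of $Y$. For $z\in Y_l$ with $l\le\nu+1$,
\[
P\one_{V_i^l}(z)\ge P\one_{B_z}(z)\gtrsim P\one_W(z)\gtrsim\theta(V_i^*)\sigma(V_i^*).
\]
Lemma~\ref{l:weak} and \eqref{e:nondoubling} then give
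\[
\mu(Y_l)^{1/q}\lesssim\mathscr KM^{(l-\nu)/p}\,\theta(V_i^*)^{-1}\sigma(V_i^*)^{-1/p'} .
\]
By \eqref{e:theta}, $\theta(V_i^l)\lesssim C_2^{\nu-l}\theta(V_i^*)$, with $C_2\ge1$ independent of $M$. With $M=(2C_2)^p$ the sum in \eqref{e:middle} is geometric, and \eqref{e:atom1} follows.

To sum over $i$, let $\gamma\ge0$ with $\|\gamma\|_{L^{q'}(\mu)}=1$, and put
\[
G_i=\sup_{l\ge0}\frac1{\sigma(V_i^l)}\int_{\wh{V_i^l}}\gamma^{q'}d\mu .
\]
These integrals are at most one, and $1/q'\ge1/p'$. So \eqref{e:atom1}, \eqref{e:atom2} and H\"older's inequality yield
\[
\int_Y\gamma\,Ta_i\,d\mu\lesssim\mathscr Km_iG_i^{1/p'} .
\]
For each $i$ with $G_i>t$, choose a cube $V_i^l$ that witnesses this, and keep the maximal chosen cubes in each grid. Their $\sigma$-measures add up to at most $3^d/t$, and they cover the corresponding disjoint sets $J_i$. Using \eqref{e:hull} for these cubes and for $W$, we get
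\[
\sum_{i:G_i>t}m_i\lesssim\lambda\min\{1/t,\sigma(W)\}.
\]
Integration against $t^{1/p'-1}dt$ gives $\sum_im_iG_i^{1/p'}\lesssim\lambda\sigma(W)^{1/p}$. This proves \eqref{e:local}.

\section{Testing on Indicators}

We prove the last assertion of Theorem~\ref{t:model}. Fix a cube $F$ with $\sigma(F)>0$, and a function with $|f|\le\one_F$. Let
\[
Y=\{z\in\wh F:\ P\one_F(z)\le C_1P\one_{F\cap B_z}(z)\}.
\]
On $\wh F\setminus Y$ we have $Tf\lesssim P\one_F\lesssim T\one_F$, by \eqref{e:pos}. So it suffices to show that
\begin{equation}\label{e:goal}
\int_Y(Tf)^q\,d\mu\lesssim(\mathscr T+\mathscr A)^q\sigma(F)^{q/p}.
\end{equation}
We replace $\sigma$ by its restriction to $F$. This does not increase $\mathscr A$, and it does not change the tests on subcubes of $F$, which are the only ones used. Put $b(R)=\theta(R)\sigma(R)$, so that
\begin{equation}\label{e:b}
b(R)^q\mu(\wh R)\le\mathscr A^q\sigma(R)^{q/p}.
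\end{equation}

\subsection{The case $q\ge2$}
In each grid, let $\Delta_Jf$ be the martingale differences with respect to $\sigma$. For cubes $R$ of positive measure define, with sums over the same grid,
\[
\Sigma(R)=\sum_{R'\supset R}b(R')<\infty,\qquad
o(R)=\frac1{\sigma(R)}\sum_{J\subset R}\Bigl(\frac{\ell(J)}{\ell(R)}\Bigr)^\alpha\|\Delta_Jf\|_{L^1(\sigma)}\lesssim1 .
\]
By Cauchy--Schwarz and orthogonality,
\begin{equation}\label{e:osum}
\sum_R\sigma(R)o(R)^2\lesssim\|f\|_2^2\le\sigma(F).
\end{equation}
If $\|\phi(y)-\phi(y')\|\le(|y-y'|/\ell(R))^\alpha$ on $R\cap S$, then expanding $f$ in martingale differences gives
\begin{equation}\label{e:holder}
\Bigl\|\int_R\phi\,(f-\av fR)\,d\sigma\Bigr\|\lesssim\sigma(R)o(R).
\end{equation}

\begin{lemma}\label{l:packing}
Fix a grid and $C_3>1$. Let $\mathcal G$ consist of its cubes $Q$ of positive measure with $\Sigma(Q)\le C_3b(Q)$, and put
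\[
\epsilon(Q)=\sum_{R\supset Q}\frac{b(R)}{\Sigma(Q)}\bigl(o(Q)+o(R)+|\av fQ-\av fR|\bigr)\lesssim1 .
\]
Then $\sum_{Q\in\mathcal G}\sigma(Q)\epsilon(Q)^2\lesssim\sigma(F)$, with a constant that depends on $C_3$.
\end{lemma}

\begin{proof}
The coefficients $b(R)/\Sigma(Q)$ add up to one, so we may square the three terms inside the sum. Let $\mathcal B_j=\{R:2^j\le\Sigma(R)<2^{j+1}\}$. If $Q\in\mathcal G$ and $R\supsetneq Q$, then $\Sigma(R)\le(1-1/C_3)\Sigma(Q)$. Hence the cubes of $\mathcal G\cap\mathcal B_j$ have bounded overlap. It follows that
\[
\sum_{Q\in\mathcal G,\ Q\subset R}\sigma(Q)\frac{b(R)}{\Sigma(Q)}\lesssim\sigma(R).
\]
So \eqref{e:osum} controls the terms $o(Q)$ and $o(R)$.

For the third term, let $h_i=\sum_{J\in\mathcal B_i}\Delta_Jf$, and let $h_i^*$ be its dyadic maximal function. Then $\sum_i\|h_i^*\|_2^2\lesssim\sigma(F)$. Suppose that $Q\in\mathcal B_j$, $R\in\mathcal B_{j-l}$ and $Q\subset R$. All intermediate cubes belong to $\mathcal B_{j-l}\cup\dots\cup\mathcal B_j$. Thus
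\[
|\av fQ-\av fR|^2=\Bigl|\sum_{i=j-l}^j(\av{h_i}Q-\av{h_i}R)\Bigr|^2\le4(l+1)\sum_{i=j-l}^j\inf_Q(h_i^*)^2 .
\]
For fixed $Q$ and $l$, the coefficients $b(R)/\Sigma(Q)$ of these $R$ add up to at most $2^{1-l}$. By the bounded overlap of $\mathcal G\cap\mathcal B_j$, the total is at most a constant times
\[
\sum_{l\ge0}2^{-l}(l+1)^2\sum_i\|h_i^*\|_2^2\lesssim\sigma(F).\qedhere
\]
\end{proof}

Fix $z\in Y$, and let $s_m=2^{m+1}\kappa r_z$ for $m\ge0$. Take a Lipschitz function $0\le\eta\le1$, equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. Put
\[
\eta_m(y)=\eta(|y-x_z|/s_m),\qquad\psi_m=\eta_m-\eta_{m-1},\qquad
c_z=\frac{\int\eta_0f\,d\sigma}{\int\eta_0\,d\sigma},
\]
with $\eta_{-1}=0$. Since $|c_z|\le1$,
\[
Tf(z)\le T\one_F(z)+\sum_{m\ge0}\Bigl\|\int\psi_mK_z\,(f-c_z)\,d\sigma\Bigr\| .
\]
For each $m$, choose hulls $Q\subset R$ of $B(x_z,s_0)$ and $B(x_z,s_m)$ from one grid. Since $z\in Y$,
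\[
b(Q)\le\Sigma(Q)\lesssim P\one_F(z)\lesssim\theta(Q)\sigma(B_z)\le b(Q).
\]
So $Q\in\mathcal G$ for a suitable constant $C_3$, and $\sigma(Q)\simeq\sigma(B_z)\le\int\eta_0\,d\sigma$. By \eqref{e:holder}, $|c_z-\av fQ|\lesssim o(Q)$. By \eqref{e:K1} and \eqref{e:K2}, we may also apply \eqref{e:holder} to a constant multiple of $\psi_mK_z/\theta(R)$. The $m$th term above is therefore at most
\[
Cb(R)\bigl(o(R)+|\av fR-\av fQ|+o(Q)\bigr).
\]
Different $m$ give different $R$, and in each grid $z$ determines $Q$. Hence the sum over $m$ is at most $C\sum_Qb(Q)\epsilon(Q)$, taken over at most $3^d$ cubes, each with $z\in\wh Q$ and each in the family $\mathcal G$ of its grid. By \eqref{e:b}, the contribution of one grid to \eqref{e:goal} is at most a constant times
\[
\mathscr A^q\sum_{Q\in\mathcal G}\sigma(Q)^{q/p}\epsilon(Q)^q
\lesssim\mathscr A^q\sigma(F)^{q/p-1}\sum_{Q\in\mathcal G}\sigma(Q)\epsilon(Q)^2 .
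\]
This step is the only use of $q\ge2$. Lemma~\ref{l:packing} now gives \eqref{e:goal}.

\subsection{The case $p<q$}
Translate and dilate the grids so that $F$ takes the place of $[0,1)^d$. For $z\in\wh F$ there is then $Q_z\in\D$ with
\[
F\cap B_z\subset Q_z\subset F,\qquad r_z\le\ell(Q_z)\lesssim r_z .
\]
Indeed, work at the scale of a hull of $B_z$, and take $Q_z=F$ if that scale is at least $\ell(F)$. Otherwise use the unshifted interval in each coordinate where it contains the projection of $F\cap B_z$. In any other coordinate the projection contains an interior endpoint of the unshifted grid. A shifted interval then contains the projection, and lies within the side of $F$.

On $Y$ we have $Tf(z)\lesssim P\one_F(z)\lesssim b(Q_z)$. We group the cubes by their measure; a similar grouping is used in \cite[Lemma 2.1]{LSVW}. Fix a grid and a number $\frac12<\zeta<1$. For $j\ge0$, consider the cubes $Q\subset F$ with $\zeta^{j+1}<\sigma(Q)/\sigma(F)\le\zeta^j$. At most $\zeta^{-j-1}$ of them are maximal. Those inside one maximal cube $R$ form a chain, because $\zeta>\frac12$.

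Suppose that $Q_z$ is in this chain, and contains a member $Q'$ with $C_0\ell(Q')\le r_z$. By \eqref{e:nondeg} and \eqref{e:K1},
\[
T\one_R(z)\ge T\one_{Q'}(z)-T\one_{R\setminus Q'}(z)\ge\bigl(c\zeta-C(1-\zeta)\bigr)\theta(Q_z)\sigma(R).
\]
With $\zeta$ close to one, this gives $b(Q_z)\lesssim T\one_R(z)$. The remaining $z$ correspond to a bounded number of cubes at the bottom of the chain, and for them we use \eqref{e:b}. So the chain contributes at most $C(\mathscr T+\mathscr A)^q\sigma(R)^{q/p}$. Since $\sum_j\zeta^{-j}\zeta^{jq/p}<\infty$, we obtain \eqref{e:goal}. Theorem~\ref{t:model} is proved.

\section{Elliptic Equations and the Area Integral}

Normalize so that $\diam\Omega=1$. Constants may now depend on $\Omega$, $L$, $X_0$ and $\lambda$. For $x\in S=\partial\Omega$ and $r>0$, put
\[
g(x,r)=\sup_{\Omega\cap B(x,r)}g,\qquad
\theta(x,r)=\frac1{(1+r)\,\omega(B(x,r))\,g(x,r)} .
\]
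We use the following standard estimates; see \cite{CFMS,JK}, \cite[Chapter 1]{K}, and \cite{KM} for a more general setting. The measure $\omega$ is doubling. There is $\alpha\in(0,1]$ such that, for $r\le R\le2$,
\begin{equation}\label{e:green}
g\simeq g(x,r)\ \text{ on }U_\lambda(x,r),\qquad g(x,r)\lesssim(r/R)^\alpha g(x,R).
\end{equation}
In particular \eqref{e:theta} holds. Moreover,
\begin{gather}
\label{e:M1}K(X,y)\simeq g(X)\,\theta(y,|X-y|),\\
\label{e:M2}|K(X,y)-K(X,y')|\lesssim\Bigl(\frac{|y-y'|}{|X-y|}\Bigr)^\alpha K(X,y)
\quad\text{if }|y-y'|\le\tfrac12|X-y|,\\
\label{e:M3}\Bigl|\frac{K(X,y)g(X')}{K(X',y)g(X)}-1\Bigr|\lesssim\Bigl(\frac s{|x-y|}\Bigr)^\alpha
\quad\text{if }X,X'\in\Omega\cap B(x,s),\ s\le c|x-y| .
\end{gather}
When $\delta(X)\simeq|X-y|$, \eqref{e:M1} is the estimate $K(X,y)\simeq1/\omega(B(y,|X-y|))$. The general case follows by comparing $K(\cdot,y)$ with $g$ in $B(x_X,c|X-y|)$ through the boundary Harnack principle. The other two estimates are the H\"older form of that principle, applied to $G(X,\cdot)/G(X_0,\cdot)$ and to $K(\cdot,y)/g$.

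There is $\lambda_0$ such that for all $x,y\in\partial\Omega$ and $r\le2$,
\begin{equation}\label{e:osc}
\osc_{U_{\lambda_0}(x,r)}K(\cdot,y)\gtrsim g(x,r)\,\theta(x,r+|x-y|).
\end{equation}
Indeed, by \eqref{e:M1} the right side is comparable to the value of $K(\cdot,y)$ at a corkscrew point of $B(x,r)$. The interior and exterior corkscrew conditions give $\diam(\partial\Omega\cap B(x,r))\gtrsim r$. So there is $x'\in\partial\Omega\cap B(x,r)$ with $|x'-y|\gtrsim r+|x-y|$. At a corkscrew point of $B(x',\varepsilon r)$, the value of $K(\cdot,y)$ is smaller by a factor $O(\varepsilon^\alpha)$, by \eqref{e:green} and \eqref{e:M1}. Take $\varepsilon$ small, and then $\lambda_0$ large.

\begin{lemma}\label{l:gauge}
Let $x\in\partial\Omega$, $r\le2$ and $\lambda\ge\lambda_0$. Let $N$ be a seminorm on the solutions of $Lu=0$ in $\Omega$ such that
\[
N(u)\lesssim\sup_{U_\lambda(x,r)}|u|,\qquad
N(K(\cdot,y))\gtrsim g(x,r)\,\theta(x,r+|x-y|)\quad(y\in\partial\Omega).
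\]
Then $K_z(y)=K(\cdot,y)/g(x,r)$, in the Banach space determined by $N$, satisfies \eqref{e:K1}--\eqref{e:K3} with $(x_z,r_z)=(x,r)$. The constants, including $\kappa$, are independent of $x$ and $r$.
\end{lemma}

\begin{proof}
On $U=U_\lambda(x,r)$ we have $|X-y|\simeq r+|x-y|$. So \eqref{e:M1} and \eqref{e:M2} give \eqref{e:K1} and \eqref{e:K2}. Fix $X_1\in U$, and let $v_y=K(\cdot,y)/K(X_1,y)$, so that $N(v_y)\gtrsim1$. If $\kappa$ is large and $|y-x|>\kappa r$, then \eqref{e:M3} gives $|v_y-g/g(X_1)|\lesssim\kappa^{-\alpha}$ on $U$. Any two such points $y,y'$ thus satisfy $N(v_y-v_{y'})\lesssim\kappa^{-\alpha}$. For large $\kappa$, a norming functional for one of these $v_y$ is bounded below on all of them. This is \eqref{e:K3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nta}]
By \eqref{e:osc}, the first seminorm in \eqref{e:gauge} satisfies the hypotheses of Lemma~\ref{l:gauge} with $(x,r)=(x_X,\delta(X))$. For the second, the upper bound is the interior gradient estimate. For the lower bound, let $h=K(\cdot,y)/K(X,y)-1$. This harmonic function is uniformly bounded along Harnack chains from $X$ to the points of $U_{\lambda_0}(x,r)$. By \eqref{e:osc}, $|h|\gtrsim1$ at one of those points. The three spheres inequality along the chain gives $\sup_{B(X,\delta(X)/2)}|h|\gtrsim1$. As $h(X)=0$, it follows that $Nh(X)\gtrsim1$.

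In both cases $Nu_f\simeq g\,Tf$ and $k(X,y)\simeq K(X,y)/g(X)$. Apply Theorem~\ref{t:model} with $Z=\Omega$ and the measure $g^q\mu$.
\end{proof}

Finally, fix a sufficiently large aperture $a$. Let $\Gamma(x)=\{X\in\Omega:|X-x|\le a\delta(X)\}$, and define
\[
\mathcal S_Ru(x)^2=\int_{\Gamma(x)\cap B(x,R)}|\nabla u|^2\delta^{2-d}\,dX,\qquad\mathcal S=\mathcal S_\infty .
\]
For this operator the dual test reduces to a Muckenhoupt condition. The result is the analogue, for rough equations and domains, of the theorem of Lacey and Li \cite{LL}.

\begin{theorem}
Let $\sigma$ and $w$ be weights on $\partial\Omega$. The inequality $\|\mathcal Su_f\|_{L^2(w)}\le\mathscr N\|f\|_{L^2(\sigma)}$ holds if and only if
\[
\sigma(B)w(B)\le\mathscr A_2\,\omega(B)^2,\qquad
\int_Q(\mathcal S_{\ell(Q)}u_{\one_Q})^2\,dw\le\mathscr T^2\sigma(Q)
\]
for all balls $B$ centered on $\partial\Omega$ and all cubes $Q$. The best constants satisfy $\mathscr N\simeq\mathscr A_2^{1/2}+\mathscr T$.
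\end{theorem}

\begin{proof}
Let $Z=\partial\Omega\times(0,2]$, with $d\mu=g(x,r)^2\,dw(x)\,dr/r$. For $z=(x,r)$, let $N_z(u)^2$ be the integral of $|\nabla u|^2\delta^{2-d}$ over $\Gamma(x)\cap\{r/a\le|X-x|\le r\}$. Caccioppoli's inequality gives the upper bound required in Lemma~\ref{l:gauge}. For $c$ small and $a$ large, the region of integration contains Harnack chains joining the points of $U_{\lambda_0}(x,cr)$. Local boundedness of solutions and Poincar\'e's inequality then give $\osc_{U_{\lambda_0}(x,cr)}u\lesssim N_z(u)$, and \eqref{e:osc} gives the lower bound.

So Theorem~\ref{t:model} applies, with $p=q=2$. We have $\|Tf\|_{L^2(\mu)}\simeq\|\mathcal Su_f\|_{L^2(w)}$, and the testing condition in the statement implies the one for $T$. Applying the definition of $\mathscr A$ to a hull of $B$ gives $\mathscr A_2\lesssim\mathscr A^2\lesssim\mathscr N^2$. It remains to prove $\mathscr P\lesssim\mathscr A_2^{1/2}$.

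By \eqref{e:green}, for every cube $R$ and $m\ge0$,
\[
\theta(R)^2\sigma(R)\,\mu\{z\in\wh R:r_z\le2^{-m}\ell(R)\}\lesssim2^{-2\alpha m}\mathscr A_2 .
\]
Split the dyadic sum for $Pf$ in \eqref{e:dyadic} according to the grid, and according to the integer $m$ with $2^{-m-1}<r_z/\ell(R)\le2^{-m}$. Each part has a single term at each $z$. Pass to the maximal cubes on which $\theta(R)\int_Rf\,d\sigma$ exceeds a given level, as in Lemma~\ref{l:nec}. The last display then shows that the $m$th part maps $L^2(\sigma)$ to $L^{2,\infty}(\mu)$ with norm $O(2^{-\alpha m}\mathscr A_2^{1/2})$. Sum over $m$ and dualize.
\end{proof}

\end{document}
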